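\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\capt}{\mathrm{capt}}
\newcommand{\prob}[1]{\mathrm{Pr}\left[ #1 \right]}
\newcommand{\expect}[1]{\mathbb{E}\left[ #1 \right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{Sharp asymptotics for the capture time of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The capture time of a graph is the number of rounds that a smallest winning team of cops needs in order to catch the robber. We prove that the capture time of the $n$-dimensional hypercube is $\frac12 n\ln n+O(n)$, which confirms a conjecture of Bonato, Gordinowicz, Kinnersley, and Pra{\l}at in a stronger form. We also find the asymptotic value of the capture time for every larger number of cops.
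\end{abstract}

\maketitle

\section{Introduction}

In the game of Cops and Robbers (whose rules are recalled at the end of this section), the \emph{cop number} $c(G)$ is the least number of cops that can force a capture on the graph $G$. Once the cops are numerous enough to win, one may ask how fast they can do so. For $k\ge c(G)$, the \emph{$k$-capture time} $\capt_k(G)$ is the least $T$ such that $k$ cops can guarantee a capture by round $T$. The \emph{capture time} is $\capt(G)=\capt_{c(G)}(G)$.

The study of capture time began with Bonato, Golovach, Hahn, and Kratochv\'{\i}l~\cite{bghk}, and Mehrabian~\cite{meh} computed it for Cartesian products of two trees. For the hypercube $Q_n$, Maamoun and Meyniel~\cite{mm} showed that $c(Q_n)=\ceil{(n+1)/2}$. Bonato, Gordinowicz, Kinnersley, and Pra{\l}at~\cite{bgkp} proved that
$$(1-o(1))\tfrac12 n\ln n\le \capt(Q_n)\le (1+o(1))\,n\log_2 n .$$
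These bounds differ by a factor of about $2.89$, and it was conjectured in~\cite{bgkp} that the lower one is correct. Larger teams were considered by Bonato, P\'erez-Gim\'enez, Pra{\l}at, and Reiniger~\cite{bppr}. They found the order of magnitude of $\capt_k(Q_n)$ when $k\le 2^{n^\alpha}$ for a fixed $\alpha<1$, and when $k\ge 2^{0.73n}$. In the intermediate range they showed that the order lies between $n$ and $n\ln n$, and left its determination open. We know of no later improvement to these bounds.

Our main result proves the conjecture, with a linear error term.

\begin{theorem}\label{main}
We have $\capt(Q_n)=\frac12 n\ln n+O(n)$.
\end{theorem}

Both inequalities are new at this precision, since the lower bound in~\cite{bgkp} has an error of order $n\ln\ln n$. The theorem extends to any number of cops, which closes the gap left in~\cite{bppr}. Over a wide range we also obtain the linear term.

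\begin{theorem}\label{allk}
Let $c(Q_n)\le k<2^n$, and put $\Lambda=\ln(4k/n)$.
\begin{enumerate}[(i)]
\item Uniformly in $k$, we have $\capt_k(Q_n)=\frac12 n\ln (n/\Lambda)+O(n)$.
\item If $\Lambda/\ln\ln n\to\infty$ and $\Lambda=o(n)$, then $\capt_k(Q_n)=\frac12 n\ln\bigl(n/(4\Lambda)\bigr)+o(n)$.
\end{enumerate}
\end{theorem}

When $k$ is exponential in $n$, the capture time is at most linear and a different formula is needed. Define a function $I$ parametrically, for $y>0$, by
\begin{equation}\label{eq:I}
\tau=\frac{\ln\cosh y}{\tanh y},\qquad I(\tau)=\ln 2-y+\tau\,(1+\ln\tanh y).
\end{equation}
We will see that $I$ is a decreasing bijection from $(0,\infty)$ to $(0,\ln 2)$. Set
$$t^*=t^*(n,k)=(n+1)\,I^{-1}\!\left(\frac{\ln k}{n+1}\right).$$

\begin{theorem}\label{many}
Uniformly for $n^2\le k<2^n$, we have
$$\capt_k(Q_n)=t^*+O\!\left(\frac{n\ln n}{\ln k}\right).$$
If $t^*\le\sqrt n$, then the error term may be replaced by $O(1)$.
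\end{theorem}

For example, $\floor{2^{n/2}}$ cops need $(0.161\ldots)n+O(\ln n)$ rounds. Together, the theorems show that $\capt_k(Q_n)=(1+o(1))t^*+O(1)$ over the whole range of $k$ (Corollary~\ref{cor:all}).

The upper and lower bounds in Theorems~\ref{main} and~\ref{allk}(i) are proved in Sections~\ref{up} and~\ref{lower}, respectively. For the upper bound, the cops continually trade coordinates among themselves, so that every move of the robber helps them about as much as a random move would. For the lower bound, the robber uses a potential built from an eigenfunction of the coupon-collector process. Theorems~\ref{allk}(ii) and~\ref{many} are proved in Section~\ref{sec:many}, where we solve exactly the game between one randomized cop and a robber who cannot see that cop.

\subsection{Definitions and notation}
The vertices of $Q_n$ are the binary strings of length $n$, and two are adjacent if they differ in one coordinate. In round $0$, the cops and then the robber choose vertices. In each later round, every cop moves to a neighbour or passes, and then the robber does the same. Several cops may share a vertex, and all positions are visible. The robber is \emph{captured} when he shares a vertex with a cop. As $k<2^n$, he gains nothing by starting on or stepping onto a cop, so we may check for capture only after the cops' moves.

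Throughout, $N=n+1$ and $\Omega=\{0,1,\ldots,n\}$. We call the elements of $\Omega$ \emph{directions}. A move in direction $j\ge1$ changes coordinate $j$, and a move in direction $0$ is a pass. To cop $i$ we attach a set $D_i\subseteq\Omega$. Its nonzero elements are the coordinates in which the cop and the robber differ. The element $0$ is included or omitted so that $|D_i|$ is even when the robber is to move, and odd when the cops are to move.

With this convention, a move in direction $j$ by either the robber or cop $i$ \emph{toggles} $j$, that is, it replaces $D_i$ by the symmetric difference $D_i\sd\{j\}$. When the robber is to move, we call $|D_i|/2$ the \emph{level} of cop $i$. The robber has been captured exactly when some level is $0$. A cop \emph{copies} the robber by moving in the direction that he has just used, which restores $D_i$. We will often use the following observation.
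\begin{equation}\label{eq:level}
\parbox{0.82\textwidth}{A robber move in direction $j$ and the cops' reply together lower the level of cop $i$ by at most $1$, and can lower it only if $j\in D_i$ beforehand.}
\end{equation}

We need Hoeffding's inequality~\cite{hoe} in the following form. Let $Z$ be the average of $m$ values sampled uniformly, with or without replacement, from a finite population of numbers in $[0,1]$. Then, for all real $\theta$ and all $\delta>0$,
\begin{equation}\label{eq:hoef}
\expect{e^{\theta(Z-\mathbb{E}Z)}}\le e^{\theta^2/(8m)}\qquad\text{and}\qquad \prob{Z\le \mathbb{E}Z-\delta}\le e^{-2m\delta^2}.
\end{equation}
We write $[q]=\{1,\ldots,q\}$ and $\lg=\log_2$. All implied constants are absolute, and $n$ is assumed to be sufficiently large.

\section{Upper bound}\label{up}

The cops' strategy has two steps. Step~1 lasts $\frac12 n\ln n+O(n)$ rounds and brings most of the cops close to the robber. Step~2 completes the capture in $O(n)$ rounds. We treat Step~2 first, since it is simpler. It is based on the halving strategy of~\cite{bgkp}, which in turn builds on~\cite{mm}. We need the following version of that strategy.

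\begin{lemma}\label{lem:squad}
Let $g\ge1$, and let $B\subseteq\Omega$ with $|B|\le 2g$. Suppose that the robber is to move, and that each of $g$ cops has $|D_i\setminus B|\le d$. Then these cops can play so that the robber is captured, at the latest, in reply to his $(d+2g\ceil{\lg g}+g)$th move in a direction from $B$.
\end{lemma}
\begin{proof}
At first, the cops copy all moves outside $B$. In reply to a move in $B$, cop $i$ removes an element of $D_i\setminus B$ if there is one, and otherwise toggles an element of $B$. After $d$ moves in $B$, all the sets $D_i$ lie in $B$. We show by induction on $g$ that $f(g)=2g\ceil{\lg g}+g$ further moves in $B$ suffice.

If $g=1$ and the robber is still free, then $D_i=B$ and $|B|=2$. The cop keeps copying until the next move in $B$. This move leaves a single element in $D_i$, which the cop removes.

If $g\ge2$, then split the cops into groups of sizes $g_1=\ceil{g/2}$ and $g_2=\floor{g/2}$. Split $B$ into sets $B_1,B_2$ with $|B_1|\le 2g_1$ and $|B_2|\le 2g_2$. By induction, the first group wins after $|B_2|+f(g_1)$ moves in $B_1$, and the second wins after $|B_1|+f(g_2)$ moves in $B_2$. Since $\ceil{\lg g_2}\le\ceil{\lg g_1}\le\ceil{\lg g}-1$, these two numbers sum to at most $f(g)$.
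\end{proof}

It follows that a distant cop costs the team only the logarithm of that cop's distance.

\begin{lemma}\label{lem:end}
From any position with the robber to move, $\ceil{N/2}$ cops can capture the robber within $O\bigl(\sum_i\ln(2+|D_i|)\bigr)$ rounds.
\end{lemma}
\begin{proof}
We may assume that $|D_i|\ge2$ for all $i$. For $1\le u\le\ceil{\lg N}$, let $n_u$ be the number of cops with $\ceil{\lg|D_i|}=u$. Divide these cops into at most $un_u/2^u+1$ squads, each of size at most $\ceil{2^u/u}$. Partition $\Omega$ among all the squads, giving at most $2g$ directions to a squad of size $g$, and let each squad follow Lemma~\ref{lem:squad}.

A squad with index $u$ has size $g\le\min\{2^u,2^{u+1}/u\}$. It therefore wins after at most $2^u+(2u+1)g\le 7\cdot2^u$ moves in its own directions. Every move of the robber counts for some squad, so he makes at most
$$\sum_u 7\cdot 2^u\left(\frac{un_u}{2^u}+1\right)\le 7\sum_i\ceil{\lg|D_i|}+28N$$
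moves. As there are at least $N/2$ cops, this is of the required order.
\end{proof}

We turn to Step~1. Put
$$r_0=\floor{(N/4)^{1/10}}\qquad\text{and}\qquad q=2r_0^{10},$$
so that $N/2-O(N^{9/10})\le q\le N/2$. The next theorem is the core of the upper bound.

\begin{theorem}\label{thm:approach}
Let $\rho$ be an integer with $10\le\rho\le r_0$. Within $5N\ln(r_0/\rho)+O(N)$ rounds, $q$ cops can either capture the robber or reach a position of the following kind. The robber is to move, and the cops are partitioned into sets $G,F_\rho,\ldots,F_{r_0-1}$ such that
\begin{enumerate}[(i)]
\item $\sum_{i\in G}|D_i|\le 2N\rho^{10}$;
\item $|F_r|=O(N/r^2)$ and $\sum_{i\in F_r}|D_i|=O(Nr^{10})$ for $\rho\le r<r_0$.
\end{enumerate}
\end{theorem}

The proof requires a way of choosing well-spread sets of cops. Identify the cops with $[q]$. For $X,L\subseteq[q]$ with $L\ne\emptyset$, define the \emph{bias} of $L$ toward $X$ by
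$$\beta_X(L)=\frac{|L\cap X|}{|L|}-\frac{|X|}{q}.$$
Suppose that $S_1,\ldots,S_\ell\subseteq[q]$ all have size $m$, and that $\sum_t|\beta_X(S_t)|\le E$ for every $X$. If $\deg(i)$ is the number of indices $t$ with $i\in S_t$, then
\begin{equation}\label{eq:deg}
\sum_{i\in[q]}\left|\deg(i)-\frac{\ell m}{q}\right|\le 2mE.
\end{equation}
Indeed, the left side equals $2m\sum_t\beta_X(S_t)$ for $X=\{i:\deg(i)>\ell m/q\}$.

The following lemma is an application of the standard exponential-potential method (see, for example,~\cite{as}).

\begin{lemma}\label{lem:sample}
Let $m\ge1$. Suppose that an adversary presents, one at a time, at most $2N$ sets $U_t\subseteq[q]$, each of size at least $m$. We can choose an $m$-element set $V_t\subseteq U_t$ before seeing $U_{t+1}$, in such a way that for every $X\subseteq[q]$,
$$\sum_t|\beta_X(V_t)-\beta_X(U_t)|\le \frac{2N}{\sqrt m}.$$
\end{lemma}
\begin{proof}
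Let $\theta=2\sqrt m$ and $\eps_t(X)=\beta_X(V_t)-\beta_X(U_t)$. Consider
$$\Phi=\sum_{X\subseteq[q]}\exp\Bigl(\theta\sum_t|\eps_t(X)|\Bigr),$$
where the inner sum runs over the choices made so far. If the next set $V_t$ is chosen uniformly at random, then~\eqref{eq:hoef} gives $\expect{e^{\theta|\eps_t(X)|}}\le 2\sqrt e$ for each $X$. Hence some choice multiplies $\Phi$ by at most $2\sqrt e$, and we make such a choice. At the end, $\Phi\le 2^q(2\sqrt e)^{2N}\le e^{4N}$. Thus $\sum_t|\eps_t(X)|\le 4N/\theta$ for every $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approach}]
For each direction $j$ we maintain a \emph{list} $L_j\subseteq[q]$, consisting of the cops that are supposed to have $j\in D_i$. The \emph{target} of cop $i$ is $A_i=\{j:i\in L_j\}$, and the \emph{lag} of cop $i$ is $|D_i\sd A_i|$. Cops that fall behind will be declared \emph{stragglers}. A straggler copies the robber for the rest of Step~1, so its set $D_i$ stays fixed. The lists are updated without regard to who is a straggler.

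Play is divided into phases, numbered $r_0,r_0-1,\ldots,\rho$. Put
$$E_r=2N\sum_{u=r}^{r_0}u^{-5}=O(N/r^4).$$
At the end of phase $r$ the robber will be to move, and the following will hold.
\begin{enumerate}[(a)]
\item Every list has size $r^{10}$.
\item For every $X\subseteq[q]$, we have $\sum_{j\in\Omega}|\beta_X(L_j)|\le E_r$.
\item Every cop that is not a straggler has lag at most $1$.
\end{enumerate}

\medskip
\noindent{\bf The first phase.} Apply Lemma~\ref{lem:sample} to $N$ copies of $[q]$ to obtain lists of size $r_0^{10}=q/2$ that satisfy (b). Cop $i$ starts at the vertex whose $j$th coordinate is $1$ exactly when $i\in L_j$. Once the robber has chosen his vertex, replace $L_j$ by its complement for each coordinate $j$ in which that vertex has a $1$. This only changes the signs of the biases, so (a) and (b) still hold. The cops now pass. Since $D_i\sd A_i\subseteq\{0\}$, we also have (c).

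\medskip
\noindent{\bf The strategy in phase $r<r_0$.} Let $m=r^{10}$, let $m^+=(r+1)^{10}$, and let
\begin{equation}\label{eq:ell}
\ell=\ceil{\frac{N(m^+-m+r^8)}{2m}}=\frac{5N}{r}+O\!\left(\frac{N}{r^2}\right).
\end{equation}
Since $r\ge10$, we have $\ell\le N$. We begin the phase by \emph{thinning} each list to a subset of size $m$. The robber then makes $\ell$ moves. When he moves in direction $j$, we replace the current list $L=L_j$ by an $m$-element set $L'\subseteq[q]\setminus L$, which is possible because $m\le q/2$. All $N+\ell$ choices of subsets in the phase are made by a single application of Lemma~\ref{lem:sample}.

Say that the cops in $L\cup L'$ are \emph{served} by this move. The non-stragglers reply as follows. A cop that is not served copies the robber, and its lag is unchanged. For a cop that is served, the direction $j$ has been toggled in both $D_i$ and $A_i$. Its lag is therefore unchanged, and it still has its own move to make. It toggles an element of $D_i\sd A_i$, which lowers the lag by $1$. If there is no such element, then it moves arbitrarily and its lag becomes $1$.

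Let $a_i$ be the number of lists from which $i$ is removed in the thinning, and let $s_i$ be the number of times that $i$ is served during the phase. By (c), a non-straggler has lag at most $1+a_i$ after the thinning. Its lag at the end of the phase is then at most $\max\{1+a_i-s_i,1\}$. At that point, let $F_r$ be the set of non-stragglers with $s_i<a_i$, and declare them to be stragglers. Then (a) and (c) hold.

\medskip
\noindent{\bf The biases.} Fix $X$, write $\beta=\beta_X$, and put $\alpha=m/(q-m)\le1$. For an $m$-element set $L$ we have $\beta([q]\setminus L)=-\alpha\beta(L)$. Each replacement thus satisfies
$$\beta(L')=-\alpha\beta(L)+\eps,$$
where $\eps$ is the corresponding error in Lemma~\ref{lem:sample}. In particular, it changes $\sum_j|\beta(L_j)|$ by
$$|\beta(L')|-|\beta(L)|\le|\eps|-(1-\alpha)|\beta(L)|.$$
Thinning a list increases $\sum_j|\beta(L_j)|$ by at most the absolute value of its error. The absolute values of all errors in the phase sum to at most $2Nr^{-5}$. So at the end of the phase,
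\begin{equation}\label{eq:bias}
\sum_{j\in\Omega}|\beta(L_j)|+(1-\alpha)\sum_{L}|\beta(L)|\le E_{r+1}+2Nr^{-5}=E_r,
\end{equation}
where the second sum runs over the $\ell$ lists that were replaced. This proves (b).

The set $L\cup L'$ of cops served by a move has size $2m$, and its bias is $\frac12\bigl((1-\alpha)\beta(L)+\eps\bigr)$. By~\eqref{eq:bias}, the absolute values of these $\ell$ biases sum to at most $\frac12(E_r+2Nr^{-5})\le E_r$.

\medskip
\noindent{\bf The stragglers.} As $X$ was arbitrary, we may apply~\eqref{eq:deg} to the served sets. We may also apply it to the lists just before and just after the thinning, whose absolute biases sum to at most $E_r$ in both cases. We obtain
$$\sum_i\left|s_i-\frac{2m\ell}{q}\right|\le4mE_r\qquad\text{and}\qquad\sum_i\left|a_i-\frac{N(m^+-m)}{q}\right|\le4m^+E_r.$$
By~\eqref{eq:ell}, the number $2m\ell/q$ exceeds $N(m^+-m)/q$ by at least $Nr^8/q\ge2r^8$. Each cop with $s_i<a_i$ therefore contributes at least $2r^8$ to the two sums together. Hence
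$$|F_r|\le\frac{8m^+E_r}{2r^8}=O(N/r^2).$$
At the end of the phase we also have
$$\sum_{i\in F_r}|D_i|\le\sum_{i\in[q]}\bigl(|A_i|+1+a_i\bigr)=Nm^++q=O(Nr^{10}).$$
These sets do not change afterward, so (ii) holds.

Let $G$ be the set of non-stragglers after phase $\rho$. By (a) and (c), we have $\sum_{i\in G}|D_i|\le N\rho^{10}+q$, which gives (i). Finally, summing~\eqref{eq:ell} over $\rho\le r<r_0$ gives the bound on the number of rounds.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Let $q$ of the $\ceil{N/2}$ cops follow Theorem~\ref{thm:approach} with $\rho=10$, while the others move arbitrarily. This takes at most $\frac12N\ln N+O(N)$ rounds. By Lemma~\ref{lem:end}, it remains to check that $\sum_i\ln(2+|D_i|)=O(N)$ in the resulting position.

The $O(N^{9/10})$ unused cops contribute $O(N^{9/10}\ln N)$, and the cops in $G$ contribute $O(N)$. For the cops in $F_r$, the inequality $\ln(2+d)\le12\ln r+(2+d)/r^{12}$ shows that they contribute $O(Nr^{-2}\ln r)$. The sum of these terms over $r$ is $O(N)$.
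\end{proof}

With more cops, Step~1 can be stopped early.

\begin{proof}[Proof of the upper bound in Theorem~\ref{allk}(i)]
Let $b=\floor{\lg(k/q)}$, so that $b\le n$ and $b+1=\Theta(\Lambda)$. By the bound just proved, we may assume that $b$ exceeds a large absolute constant. Form $q$ \emph{stacks} of $2^b$ cops. Treating each stack as one cop, apply Theorem~\ref{thm:approach} with $\rho=\min\{r_0,\lfloor b^{1/10}\rfloor\}$. Since $\rho^{10}=\Theta(\Lambda)$, this takes at most $\frac12n\ln(n/\Lambda)+O(n)$ rounds.

The number of stacks outside $G$ is $O(N/\rho)$, which is at most $q/2$. Also, $\sum_{i\in G}|D_i|\le2Nb\le6qb$. So at least $q/4\ge\ceil{N/b}$ stacks have $|D_i|\le24b$. Partition $\Omega$ into $\ceil{N/b}$ blocks of size at most $b$, and assign one such stack to each block.

The stack assigned to a block $B$ copies all moves outside $B$. As in Lemma~\ref{lem:squad}, it uses the first $24b$ moves in $B$ to make its set $D$ a subset of $B$. It then splits up, with one cop for each $S\subseteq B$ such that $|S|\equiv b\pmod 2$. In reply to the next $b$ moves in $B$, that cop toggles each element of $S$ once, and then toggles a fixed element of $B$ an even number of times. Let $W$ be the set of directions that the robber uses an odd number of times in these $b$ moves. Then $|D\sd W|\equiv b\pmod2$, and the cop with $S=D\sd W$ reaches level $0$. Thus the robber is captured after at most $25b\ceil{N/b}=O(n)$ further moves.
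\end{proof}

\section{Lower bound}\label{lower}

The robber in~\cite{bgkp} moves at random, and so he can be caught by a single lucky cop. Our robber never uses a direction that allows an immediate capture, and among the other directions he chooses one that keeps a potential small. Arguments of this type were used for a variant of the game by Bal, Bonato, Kinnersley, and Pra{\l}at~\cite{lazy}. Our weights are chosen so that avoiding the dangerous directions costs nothing. Below, $\Gamma$ is the gamma function.

\begin{theorem}\label{thm:lower}
Suppose that $c(Q_n)\le k\le e^{n/64}$, and put $x_0=n/4-\sqrt{n\ln k}$. For every real $\lambda>0$,
$$\capt_k(Q_n)\ge\frac N2\left(\ln x_0-\frac1\lambda\ln\frac{2k\,\Gamma(\lambda+2)}{N}\right).$$
\end{theorem}
\begin{proof}
For integers $x\ge1$, let
$$w(x)=\prod_{u=2}^x\frac{u}{u+\lambda}=\frac{\Gamma(\lambda+2)\,\Gamma(x+1)}{\Gamma(x+1+\lambda)}.$$
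Then $w$ is decreasing, $w(1)=1$, and
\begin{equation}\label{eq:eigen}
x\bigl(w(x-1)-w(x)\bigr)=\lambda w(x)\qquad\text{for }x\ge2.
\end{equation}
Convexity of $\ln\Gamma$ gives $\Gamma(x+1+\lambda)\ge x^\lambda\Gamma(x+1)$, so $w(x)\le\Gamma(\lambda+2)x^{-\lambda}$. When the robber is free and is to move, let $x_i$ be the level of cop $i$, and put $\Psi=\sum_iw(x_i)$.

By~\eqref{eq:hoef}, a random vertex lies within distance $n/2-\sqrt{n\ln k}$ of a given cop with probability at most $k^{-2}$. The robber can therefore start farther than this from every cop. After the cops' first move, all levels are at least $x_0\ge n/8$. The first value $\Psi_1$ of the potential is thus at most $k\,\Gamma(\lambda+2)x_0^{-\lambda}$.

Suppose that the robber is to move and that $\Psi<N/2$. Let $z$ be the number of cops at level $1$, so that $z\le\Psi$. Call a direction \emph{safe} if it lies in none of the sets $D_i$ of these $z$ cops. There are at least $N-2z>0$ safe directions. By~\eqref{eq:level}, if the robber moves in a safe direction $j$, then he survives the cops' reply, and $\Psi$ grows by at most
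$$\sum_{i:\,j\in D_i}\bigl(w(x_i-1)-w(x_i)\bigr).$$
By~\eqref{eq:eigen}, the average of this quantity over the safe directions is at most
$$\frac1{N-2z}\sum_{i:\,x_i\ge2}2x_i\bigl(w(x_i-1)-w(x_i)\bigr)=\lambda\,\frac{\Psi-z}{N/2-z}\le\frac{2\lambda}{N}\,\Psi,$$
where the inequality uses $\Psi<N/2$. The robber chooses a safe direction that is no worse than the average, so $\Psi$ is multiplied by at most $e^{2\lambda/N}$.

He cannot be captured until $\Psi$ has reached $N/2$. This takes at least $\frac{N}{2\lambda}\ln\frac{N}{2\Psi_1}$ rounds, and the theorem follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{main} and~\ref{allk}]
For $k=\ceil{N/2}$, take $\lambda=n^{-1/2}$. We have $\ln(2k/N)=O(1/n)$ and $\ln\Gamma(2+\lambda)=(1-\gamma)\lambda+O(\lambda^2)$, where $\gamma$ is Euler's constant. Theorem~\ref{thm:lower} gives
\begin{equation}\label{eq:explicit}
\capt(Q_n)\ge\frac n2\,(\ln n-\ln4-1+\gamma)-O(\sqrt{n\ln n}).
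\end{equation}

For general $k\le e^{n/64}$, take $\lambda=\Lambda$, and note that $\Lambda\ge\ln2$. We have $\ln(2k/N)\le\Lambda$, and Stirling's formula gives $\ln\Gamma(\Lambda+2)=\Lambda\ln\Lambda-\Lambda+O(\ln(\Lambda+2))$. Hence
$$\capt_k(Q_n)\ge\frac N2\left(\ln\frac{x_0}{\Lambda}-O\!\left(\frac{\ln(\Lambda+2)}{\Lambda}\right)\right).$$
Since $x_0\ge n/8$, this is the lower bound in Theorem~\ref{allk}(i). Under the hypotheses of part~(ii), we have $x_0=(1-o(1))n/4$ and $\Lambda\to\infty$, so we obtain that lower bound as well. Finally, if $k>e^{n/64}$, then $n\ln(n/\Lambda)=O(n)$ and the lower bound in (i) is trivial.
\end{proof}

\section{Many cops}\label{sec:many}

Consider the Markov chain that steps from $x$ to $x-1$ with probability $2x/N$, and otherwise stays at $x$. This is the coupon-collector process that was used in~\cite{bgkp} to describe a greedy cop chasing a random robber, except that passing now counts as a direction. For $0\le x\le\floor{n/2}$ and $t\ge1$, define $\mu_t(x)$ by
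\begin{equation}\label{eq:mu}
\mu_1(x)=2^{-n}\binom{N}{2x+1},\qquad N\mu_{t+1}(x)=(N-2x)\mu_t(x)+(2x+2)\mu_t(x+1),
\end{equation}
where $\mu_t(x)=0$ for larger $x$. Thus $\mu_1$ is the distribution of $(|D|-1)/2$ for a uniformly random set $D\subseteq\Omega$ of odd size, and $\mu_t$ is the distribution of the chain $t-1$ steps later. Put $p_t=\mu_t(0)$.

We will show that one randomized cop can catch \emph{every} fixed walk of the robber by round $T$ with probability $p_T$, and that no cop does better against the random walk. We begin with a monotonicity property of the chain.

\begin{lemma}\label{lem:ratio}
For $0\le x\le\floor{n/2}$, the ratio $\mu_{t+1}(x)/\mu_t(x)$ is nonincreasing in $t$. If $x\ge1$, then it is at most $(N-2x)/(2x)$.
\end{lemma}
\begin{proof}
In this range of $x$, all the numbers $\mu_t(x)$ are positive. Let $R_t(x)=\mu_t(x+1)/\mu_t(x)$, so that
$$N\mu_{t+1}(x)/\mu_t(x)=N-2x+(2x+2)R_t(x).$$
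For $t=1$ the right side equals
\begin{equation}\label{eq:first}
N-2x+\frac{(N-2x-1)(N-2x-2)}{2x+3}.
\end{equation}
This decreases with $x$, which means that $R_2(x)\le R_1(x)$ for all $x$. Next, $R_t(\floor{n/2})=0$ for all $t$, while for smaller $x$,
$$R_{t+1}(x)=\frac{N-2x-2+(2x+4)R_t(x+1)}{(N-2x)/R_t(x)+2x+2}.$$
The right side is increasing in both $R_t(x)$ and $R_t(x+1)$. By induction, $R_{t+1}(x)\le R_t(x)$ for all $t$ and $x$, which proves the first claim. The second follows because, for $x\ge1$, the expression~\eqref{eq:first} is at most $N-2x+(N-2x)^2/(2x)=N(N-2x)/(2x)$.
\end{proof}

Part (i) of the next theorem is the random-robber argument of~\cite{bgkp}. In part (ii) we pass from one random cop to a winning team by counting the robber's walks, as was done by Kinnersley, Pra{\l}at, and West~\cite{kpw} and, for general graphs, by Erde~\cite{erde}. The new ingredient is the strategy of the single cop.

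\begin{theorem}\label{thm:threshold}
Let $T\ge1$.
\begin{enumerate}[(i)]
\item If $kp_T<1$, then $\capt_k(Q_n)>T$.
\item If $kp_T\ge n\ln2+(T-1)\ln N$, then $\capt_k(Q_n)\le T$.
\end{enumerate}
\end{theorem}
\begin{proof}
We let play continue after a capture, with every cop at level $0$ copying the robber.

For (i), fix a strategy for the cops. Let the robber start at a uniformly random vertex and move in independent, uniformly random directions from $\Omega$. Let $\varphi_s(x)$ be the probability that the chain started at $x$ is at $0$ after $s$ steps. This is nonincreasing in $x$. By~\eqref{eq:level} and induction on $s$, a cop at level $x$ reaches level $0$ within $s$ more moves with probability at most $\varphi_s(x)$. Each $D_i$ is initially a uniformly random set of odd size, and the level after the first move is at least $(|D_i|-1)/2$. So each cop succeeds by round $T$ with probability at most $\sum_x\mu_1(x)\varphi_{T-1}(x)=p_T$. If $kp_T<1$, then some walk evades all the cops.

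For (ii), we give a randomized strategy for one cop, whose set we denote by $D$. The cop starts at a uniformly random vertex, and its first move removes a uniformly random element of $D$. Suppose that after $t$ moves the cop has set $D$ and level $x\ge1$, and that the robber now moves in direction $j$.
\begin{itemize}
\item If $j\in D$, then the set has become $D\setminus\{j\}$. The cop removes a uniformly random element of it.
\item If $j\notin D$, then the set has become $D\cup\{j\}$. With probability
$$\pi_t(x)=\frac{2x\,\mu_{t+1}(x)}{(N-2x)\,\mu_t(x)}$$
the cop removes a uniformly random element of $D$, and otherwise it removes $j$.
\end{itemize}
Lemma~\ref{lem:ratio} shows that $\pi_t(x)\le1$.

Fix a walk for the robber. We claim that after the cop's $t$th move its level has distribution $\mu_t$, and that $D$ is uniformly distributed given its size. This holds for $t=1$; suppose that it holds for $t$. At level $x$, the event $j\in D$ has probability $2x/N$, so the new level has distribution $\mu_{t+1}$. The distribution of the new set is invariant under all permutations of $\Omega$ that fix $j$. Moreover, for $x\ge1$, the probability that the new set has size $2x$ and contains $j$ is
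$$\mu_t(x)\,\frac{N-2x}{N}\,\pi_t(x)=\frac{2x}{N}\,\mu_{t+1}(x).$$
This is the value required for uniformity, so the claim holds for $t+1$.

The cop therefore catches each fixed walk by round $T$ with probability $p_T$. By making all random choices in advance, we may regard its strategy as a randomly chosen deterministic one. Choose $k$ such strategies independently. The robber has $2^nN^{T-1}$ possible walks before the cops' $T$th move. The expected number of these that evade all $k$ cops is
$$2^nN^{T-1}(1-p_T)^k<2^nN^{T-1}e^{-kp_T}\le1.$$
Hence some choice of strategies catches every walk.
\end{proof}

It remains to estimate $p_T$. We first collect the properties of $I$ that we need. For $\tau,y>0$, let
$$h(y)=\frac{\ln\cosh y}{\tanh y}\qquad\text{and}\qquad J(\tau,y)=\ln2-y+\tau\ln\frac{e\ln\cosh y}{\tau}.$$

\begin{lemma}\label{lem:I}
Equation~\eqref{eq:I} defines a decreasing bijection $I\colon(0,\infty)\to(0,\ln2)$, and
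\begin{enumerate}[(i)]
\item $I(\tau)=\max_{y>0}J(\tau,y)$;
\item $I(\tau)=(\frac14+o(1))e^{-2\tau}$ as $\tau\to\infty$;
\item $I'(\tau)\le\ln(2\tau)$ and $I'(\tau)\le-2I(\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $h'(y)=1-(\ln\cosh y)/\sinh^2y$. This lies in $[\frac12,1]$, because $\ln\cosh y=\frac12\ln(1+\sinh^2y)$. Also $h(y)\to0$ as $y\to0$. So $h$ is an increasing bijection of $(0,\infty)$, and $y\le2h(y)$. Since $\partial J/\partial y=\tau/h(y)-1$, the maximum in (i) is attained where $h(y)=\tau$, and there $J$ equals $I(\tau)$.

From now on let $\tau=h(y)$. Differentiating~\eqref{eq:I} gives $I'(\tau)=\ln\tanh y$, which is negative and at most $\ln y\le\ln(2\tau)$. As $y\to0$, we have $I(\tau)\to\ln2$. As $y\to\infty$, we have $\tau=y-\ln2+o(1)$ and
$$I(\tau)=\ln(1+e^{-2y})+\left(\frac{1+\ln\tanh y}{\tanh y}-1\right)\ln\cosh y=e^{-2y}+O(ye^{-4y}).$$
This proves (ii) and shows that $I$ is a bijection. Finally, the expansion $\ln\coth v=2\sum_{l\text{ odd}}e^{-2lv}/l$ gives
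\[
I(\tau)=\int_y^\infty h'(v)\ln\coth v\,dv\le\int_y^\infty\ln\coth v\,dv\le\tfrac12\ln\coth y=-\tfrac12I'(\tau).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:p}
For every integer $t\ge1$,
$$e^{-NI(t/N)}\le p_{t+1}\le2eN\sqrt t\;e^{-NI(t/N)}.$$
\end{lemma}
\begin{proof}
Let $P(s)=\sum_{u\ge0}p_{u+1}s^u/u!$. Take the steps of the chain at the times of a Poisson process of rate $1$. The chain then counts the survivors in a population whose members die independently at rate $2/N$. Hence
$$e^{-s}P(s)=\sum_x\mu_1(x)\bigl(1-e^{-2s/N}\bigr)^x.$$
Write $s=N\ln\cosh y$ with $y>0$, so that $1-e^{-2s/N}=\tanh^2y$. By the binomial theorem,
$$P(s)=\frac{e^{Ny}-e^{-Ny}}{2^N\tanh y}=2^{-N}e^{Ny}\,\vartheta(y),\qquad\text{where }\vartheta(y)=(1+e^{-2y})\sum_{l=0}^{N-1}e^{-2ly}.$$
Note that $1\le\vartheta(y)\le2N$, and that
\begin{equation}\label{eq:PJ}
P(s)\left(\frac{t}{es}\right)^t=\vartheta(y)\,e^{-NJ(t/N,\,y)}.
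\end{equation}

For the upper bound, we have $p_{t+1}\le P(s)\,t!/s^t$ and $t!\le e\sqrt t\,(t/e)^t$. Now apply~\eqref{eq:PJ} with the value of $y$ that maximizes $J(t/N,y)$.

For the lower bound, Lemma~\ref{lem:ratio} with $x=0$ says that the sequence $(p_u)$ is log-concave. So with $\kappa=p_{t+2}/p_{t+1}$, we have $p_{u+1}\le p_{t+1}\kappa^{u-t}$ for all $u\ge0$. It follows that $P(s)\le p_{t+1}\kappa^{-t}e^{\kappa s}$. Taking $s=t/\kappa$ gives $p_{t+1}\ge P(s)\bigl(t/(es)\bigr)^t$. By~\eqref{eq:PJ} and Lemma~\ref{lem:I}(i), this is at least $e^{-NI(t/N)}$.
\end{proof}

Combining Theorem~\ref{thm:threshold} and Lemma~\ref{lem:p}, we find that for integers $1\le t\le N\ln N$,
\begin{align}
NI(t/N)\le\ln k-\ln(2N\ln^2N)&\quad\Longrightarrow\quad\capt_k(Q_n)\le t+1,\label{eq:suff}\\
NI(t/N)\ge\ln k+2\ln N&\quad\Longrightarrow\quad\capt_k(Q_n)>t+1.\label{eq:nec}
\end{align}
The remaining results follow from these two implications.

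\begin{proof}[Proof of the upper bound in Theorem~\ref{allk}(ii)]
Define $\tau$ by $NI(\tau)=\ln k-\ln(2N\ln^2N)$. The right side is $\Lambda-O(\ln\ln n)=(1+o(1))\Lambda$, which is $o(N)$. Hence $\tau\to\infty$, and Lemma~\ref{lem:I}(ii) gives $\tau=\frac12\ln\bigl(n/(4\Lambda)\bigr)+o(1)$. Apply~\eqref{eq:suff} with $t=\ceil{N\tau}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
By Lemma~\ref{lem:I}(iii), the function $e^{2\tau}I(\tau)$ is nonincreasing. In particular, $I(\tau)\le e^{-2\tau}\ln2$, and so $t^*\le\frac12N\ln N$. Let $\eta=\ln n/\ln k$, which is at most $\frac12$.

For $t=\ceil{t^*+N\eta}$ we have
$$NI(t/N)\le e^{-2\eta}\ln k\le(1-1.2\eta)\ln k=\ln k-1.2\ln n,$$
so~\eqref{eq:suff} gives the upper bound. For the lower bound, let $t=\floor{t^*-2N\eta}$. There is nothing to prove if $t<1$. Otherwise,
$$NI(t/N)\ge e^{4\eta}\ln k\ge\ln k+4\ln n,$$
and~\eqref{eq:nec} applies. Since $N\eta\ge1$, the total error is $O(N\eta)$.

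Now suppose that $t^*\le\sqrt n$. For $0<t\le t^*+5$, the derivative of $NI(t/N)$ with respect to $t$ is at most $\ln(2t/N)\le-\frac12\ln n+O(1)$. The same argument therefore works with $t=\ceil{t^*+5}$ and $t=\floor{t^*-5}$.
\end{proof}

\begin{cor}\label{cor:all}
Uniformly for $c(Q_n)\le k<2^n$, we have $\capt_k(Q_n)=(1+o(1))t^*+O(1)$.
\end{cor}
\begin{proof}
If $k<n^2$, then both $\capt_k(Q_n)$ and $t^*$ are $(\frac12+o(1))n\ln n$, by Theorem~\ref{allk}(i) and Lemma~\ref{lem:I}(ii). Otherwise we use Theorem~\ref{many}. If $\ln k\le\sqrt n$, then its error is $O(n)$, while $t^*/n\to\infty$. If $\sqrt n<\ln k\le n/2$, then the error is $o(n)$, while $t^*\ge nI^{-1}(1/2)$. If $\ln k>n/2$, then the error is $O(\ln n)$ when $t^*>\sqrt n$, and $O(1)$ when $t^*\le\sqrt n$.
\end{proof}

We have not determined the linear term of $\capt(Q_n)$. By~\eqref{eq:explicit} and Theorem~\ref{main}, the ratio $\bigl(\capt(Q_n)-\frac12n\ln n\bigr)/n$ is bounded above and is at least $-0.905$ for large $n$. It would be interesting to know whether this ratio converges and, if it does, to find the limit.

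\end{document}
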